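\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\title{Blow-up of the amplitude for a family of 1D quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\begin{abstract}
We study the equation $u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2$ with a smooth, bounded and uniformly positive wave speed. The singularities known so far are gradient catastrophes in which $u$ stays bounded, and Chen and Shen conjectured that solutions continue globally as H\"older continuous functions with exponent $1-\lambda/2$. We prove that for every real $\lambda\ne1,2$ there are smooth data and a wave speed, arbitrarily close to a constant and with all derivatives bounded, for which $u$ itself tends to infinity in finite time. The solution is smooth in a backward cone up to its vertex. For $\lambda=1$ and $\lambda=2$ this is impossible. Hence the conjecture is false for general wave speeds, and the variational wave equation and the $p$-system are the only members of the family in which the amplitude cannot blow up.
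\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and known results}
This paper is concerned with the Cauchy problem
\begin{equation}\label{req}
\left\{\begin{array}{l}
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2,\qquad t>0,\ x\in\R,\\[2pt]
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),
\end{array}\right.
\end{equation}
where $\lambda$ is a real parameter. The family goes back to Glassey, Hunter and Zheng \cite{GHZ2}. It is usually studied through the variables
\[
R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x .
\]

For $\lambda=2$ the equation is the $p$-system, whose smooth solutions form shocks (Lax \cite{lax}). For $\lambda=1$ it is the variational wave equation of nematic liquid crystals. Its gradient can blow up \cite{GHZ}, but solutions continue globally as weak solutions with H\"older exponent $1/2$; see Zhang and Zheng \cite{zz} and Bressan and Zheng \cite{bz}. The result of \cite{bz} needs no sign condition on $c'$ and rests on the conservation of energy.

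For the other values of $\lambda$ there is no such conservation law. Sugiyama proved gradient blow-up for $0<\lambda\le1$ in \cite{s1} and for $1<\lambda<2$ in \cite{s2}. In place of the energy he used a bound for $R$ and $S$ in $L^{2/\lambda}$, and he showed that his blow-up solutions remain H\"older continuous with exponent $1-\lambda/2$. For $\lambda=0$, Glassey, Hunter and Zheng \cite{GHZ2} asked whether all smooth solutions are global. Sugiyama \cite{s3} proved that they are if $c$ is increasing.

The main remaining question is whether the global theory for $\lambda=1$ extends to the rest of the family. Chen and Shen \cite{CS}, whose parameter is our $\lambda/2$, conjectured that for bounded and uniformly positive $c$ there is a global weak solution with H\"older exponent $1-\lambda/2$. They introduced coordinates $X$ and $Y$, constant along the minus and the plus characteristics respectively, and the densities
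\begin{equation}\label{pq}
\mathsf p=\frac{(1+R^2)^{1/\lambda}}{X_x},\qquad
\mathsf q=\frac{(1+S^2)^{1/\lambda}}{-Y_x},
\end{equation}
normalized to equal $1$ at $t=0$. For $0<\lambda\le2/3$ they reduced the conjecture to the boundedness of $\mathsf p$ and $\mathsf q$ on bounded sets of the $(X,Y)$-plane, and they supported it numerically. They also proved its analogue for the unidirectional equation. The problem is raised again in \cite{s1}, for all $\lambda\neq1$.

We show that the conjecture fails. The obstruction is more severe than a loss of H\"older regularity, since the solution need not even stay bounded.

\subsection{Assumptions on the wave speed}
We call $c$ \emph{admissible} if
\[
c\in C^\infty(\R),\qquad \tfrac12\le c\le\tfrac32,\qquad \sup_\R|c^{(j)}|<\infty\quad\mbox{for all }j\in\N .
\]
For such $c$ the backward cone
\[
\Delta_T=\{(t,x)\ |\ 0\le t<T,\ |x|\le2(T-t)\}
\]
is a domain of determinacy: a classical solution in $\Delta_T$ is uniquely determined by the data on $[-2T,2T]$.

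\subsection{Main theorems}

\begin{theorem}\label{main}
Let $\lambda\in\R\setminus\{1,2\}$, $j_0\in\N$ and $\eta>0$. Then there exist an admissible speed $c$ with $\|c-1\|_{C^{j_0}(\R)}\le\eta$, data $u_0,u_1\in C_0^\infty(\R)$ and a time $T<\infty$ such that \eqref{req} has a solution $u\in C^\infty(\Delta_T)$ with
\begin{gather}
\lim_{t\to T}\ \min_{|x|\le2(T-t)}u(t,x)=\infty,\label{amp}\\
\limsup_{t\to T}\int_{|x|\le2(T-t)}|u_t(t,x)|\,dx=\infty.\label{mass}
\end{gather}
\end{theorem}

The two excluded values are true exceptions.

\begin{theorem}\label{main2}
Let $\lambda=1$ or $\lambda=2$, and let $c$ be admissible. Then every solution $u\in C^2(\Delta_T)$ of \eqref{req} is bounded.
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\lambda<2$ and $\lambda\neq1$. For the speed and the data of Theorem \ref{main}, no locally bounded function on $[0,\infty)\times\R$, and in particular no H\"older continuous weak solution, extends the classical solution in $\Delta_T$. Moreover, $\mathsf p+\mathsf q$ is unbounded on a bounded set of the $(X,Y)$-plane.
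\end{corollary}

\begin{remark}
By \eqref{mass}, no $L^q$ norm of $(R,S)$ with $q\ge1$ stays bounded. So the $L^{2/\lambda}$ estimates of \cite{s1,s2} have no counterpart for general speeds and data. The case $\lambda=0$ of Theorem \ref{main} shows that the monotonicity of $c$ cannot be dropped in \cite{s3}.
\end{remark}

\subsection{Strategy and ideas of the proof}
We construct the time-reversed solution, which emerges from $u=-\infty$ at a point. It satisfies $R,S>0$, so its level curves are spacelike and $u$ can be used as the time variable. Then $c(u)$ becomes a function of time alone, and we treat it as a control. For solutions that are periodic and even in $x$ we obtain a scalar control system for $\log R$. It is accompanied by a number $h$, which measures the change of $u$ while a wave travels one spatial period.

The key identity (Lemma \ref{key}) says that $\log h$, corrected by a bounded term, is conserved up to a quartic remainder with the coefficient $(2-\lambda)^2(\lambda-1)$. We sustain a small standing wave by a weak resonant oscillation of $c$, and we add a still weaker second harmonic to $c$. The quartic remainder then has a nonzero average. In this way $h$ can be changed by any prescribed power of a small parameter $\ep$ within fewer than $\ep^{-3}$ periods, while $R/S$ stays close to $1$. The Riccati mechanism of \cite{GHZ,s1,s2} never sets in.

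The main difficulty is stability over so many periods. We obtain it from a feedback term in the control and from a quadratic form conserved by the averaged linearized equation. Finally we join infinitely many such stages on rapidly decreasing spatial scales. The change of $h$ in each stage exceeds the change of scale, which keeps the derivatives of $c$ bounded.

Several ingredients have a history. Resonance with an oscillating speed is the basis of the linear counterexamples of Colombini, De Giorgi and Spagnolo \cite{CDS}. Joly, M\'etivier and Rauch \cite{JMR} used resonance to amplify solutions of $3\times3$ conservation laws. Ghisi and Gobbino \cite{GG} chain transitions between higher and higher frequencies for a forced Kirchhoff equation. Constructing a solution from the singular time by compactness follows Merle \cite{merle}, and Lemma \ref{form} is a version of Friedrichs' method of similar operators \cite{fr}.

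Section 2 contains the control system and the key identity. Theorem \ref{main} is proved in Section 3, and Theorem \ref{main2} and Corollary \ref{cor} in Section 4. Section 5 contains concluding remarks.

\medskip
\noindent{\bf Notation}

Let $\T=\R/2\pi\mathbb Z$. For a function $g$ on $\T$ we write $\overline g$ for its mean, $\Pi g=g-\overline g$, $\check g(\zeta)=g(-\zeta)$ and $\osc g=\max g-\min g$. The derivative on $\T$ is $\partial$, and $\partial^{-1}g$ is the primitive of $\Pi g$ with mean zero. The $L^2$ product is $(\cdot,\cdot)$, and $\|g\|_j^2=\sum_{i\le j}\|\partial^ig\|_{L^2}^2$ defines the norm of $H^j=H^j(\T)$. We put $E=\operatorname{span}\{\cos,\sin\}$ and $H^j_0=\Pi H^j$, and $H^j_\perp$ consists of the elements of $H^j_0$ orthogonal to $E$. We fix $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$.

\section{Preliminary}

\subsection{Basic formulation on the level curves of $u$}
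Put
\[
k=2-\lambda,\qquad y(D)=\tfrac12(\cosh D-1),\qquad f(D)=\tfrac12\sinh D+(1-k)y(D).
\]
For a $C^2$ function $u$, the equation in \eqref{req} is equivalent to
\[
R_t-cR_x=\frac{c'}{4c}\left(\lambda R^2+2(1-\lambda)RS-(2-\lambda)S^2\right).
\]
Since $u_t-cu_x=S$, for $R,S>0$ this reads
\begin{equation}\label{logR}
(\partial_t-c\partial_x)\log R=f\Big(\log\frac RS\Big)\,(\partial_t-c\partial_x)\log c(u).
\end{equation}

We consider the following equation for $r(\tau,\zeta)$ on $[0,L]\times\T$, with a control $\mu(\tau)$:
\begin{equation}\label{cs}
r_\tau=r_\zeta+\mu\,\big(f(D)-v\,r_\zeta\big),\qquad D=r-\check r,\quad v=-k\,\partial^{-1}y(D).
\end{equation}
The function $v$ is odd, and \eqref{cs} is invariant under the addition of constants to $r$. To a solution we attach functions $c(\tau)>0$, $h(\tau)>0$ and $z(\tau)$ by
\begin{equation}\label{chz}
\frac{d}{d\tau}\log c=\mu,\qquad \frac{d}{d\tau}\log(ch)=-k\mu\,\overline{y(D)},\qquad \frac{dz}{d\tau}=h .
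\end{equation}
Their values at one time may be prescribed freely.

\begin{lemma}\label{real}
Let $r$ and $\mu$ be smooth and satisfy \eqref{cs}. On $[0,L]\times\R$ put
\[
\omega_+=he^{-r}\big((1-\mu v)\,d\tau+d\zeta\big),\qquad
\omega_-=he^{-\check r}\big((1+\mu v)\,d\tau-d\zeta\big).
\]
Then there are functions $t,x$ of $(\tau,\zeta)$ with $dt\pm c^{-1}dx=\omega_\pm$ and $x(\tau,0)=0$. The map $(\tau,\zeta)\mapsto(t,x)$ is a diffeomorphism onto the strip between two graphs over the $x$-axis. In this strip $u=z(\tau)$ solves the equation in \eqref{req}, with the speed whose value at $z(\tau)$ is $c(\tau)$. Moreover $R=e^r$ and $S=e^{\check r}$.
\end{lemma}

\begin{proof}
We have $1+ky(D)+f(D)=(1+e^D)/2$. Hence \eqref{cs} and \eqref{chz} give
\[
d\omega_+=he^{-r}\Big(\frac{h_\tau}h-\mu f(D)+\mu v_\zeta\Big)d\tau\wedge d\zeta
=-\frac{\mu h}2(e^{-r}+e^{-\check r})\,d\tau\wedge d\zeta .
\]
Reflection in $\zeta$ gives $d\omega_-=-d\omega_+$. It follows that $\omega_++\omega_-$ and $c(\omega_+-\omega_-)$ are closed, so $t$ and $x$ exist. We have $dx=0$ along $\zeta=0$, and
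\begin{equation}\label{geom}
x_\zeta=\frac{ch}2(e^{-r}+e^{-\check r}),\qquad \frac{t_\zeta}{x_\zeta}=-\frac1c\tanh\frac D2,\qquad t_\tau(\tau,0)=he^{-r(\tau,0)} .
\end{equation}
Thus each line $\tau=\mathrm{const}$ is mapped onto a graph over the $x$-axis. These graphs move strictly upwards with $\tau$, because $dt\wedge dx=ch^2e^{-r-\check r}d\tau\wedge d\zeta$.

Next, $du=h\,d\tau=(e^r\omega_++e^{\check r}\omega_-)/2$, which means that $R=e^r$ and $S=e^{\check r}$. The minus characteristics are the curves $\omega_+=0$. Along them \eqref{cs} says $dr=f(D)\,d\log c$, and this is \eqref{logR}.
\end{proof}

\subsection{Key identity}

\begin{lemma}\label{key}
For a $C^1$ solution of \eqref{cs} and \eqref{chz}, the number $\ell=ch\,\overline{e^{-r}}$ is constant. The quantity
\[
I=\log(ch)+\frac{\log\overline{e^{kr}}+k\log\overline{e^{-r}}}{k+1},
\]
defined by continuity if $k=-1$, satisfies $dI/d\tau=\mu\,Q(r)$. Here $Q$ and $I-\log(ch)$ are analytic functionals of $\Pi r\in C(\T)$, and
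\begin{equation}\label{Q}
Q(r)=\frac{k^2(1-k)}{48}\,\overline{D^4}+O\big((\osc r)^5\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa\in\R$, an integration by parts gives
\[
\frac d{d\tau}\big(ch\,\overline{e^{\kappa r}}\big)=\mu ch\,\overline{e^{\kappa r}\big(\kappa f(D)-ky(D)\big)}.
\]
For $\kappa=-1$ the last mean equals $\frac12\overline{e^{-r}-e^{-\check r}}=0$. For $\kappa=k$ we write $e^{kr}=e^{k(r+\check r)/2}e^{kD/2}$. Since $D$ is odd in $\zeta$, only the terms that are even in $D$ contribute. We obtain $dI/d\tau=\mu Q$ with
\begin{gather*}
Q(r)=\frac{k}{2(k+1)}\ \overline{e^{k(r+\check r)/2}\,\Phi(D)}\Big/\,\overline{e^{kr}},\\
\Phi(D)=\sinh\frac{kD}2\sinh D-k\cosh\frac{kD}2\,(\cosh D-1)=\frac{k(1-k^2)}{24}D^4+O(D^6).
\end{gather*}
This proves \eqref{Q}. Both $\Phi$ and the numerator in $I$ vanish identically at $k=-1$, so the identities extend to that value.
\end{proof}

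\section{Proof of Theorem \ref{main}}
In this section $\lambda\ne1,2$, that is, $k^2(1-k)\ne0$. One stage of the construction is described by the following proposition. It is proved in Subsections 3.1--3.3, and the stages are joined in Subsection 3.4.

\begin{proposition}\label{stage}
For each integer $s\ge4$ there is $M=M(s,\lambda)\ge2$ with the following property. Let $A\ge1$, $N\ge2s$ and $K=M(A+3N+1)+3$. For every sufficiently small $\ep>0$ there are $L\in[\ep^{-1},\ep^{-3}]$ and $r_*\in C^\infty(\T)$, with $r_*=0$ for $|\zeta|\le\ep^2$, such that to each $r_0\in H^s$ satisfying
\[
\|\Pi(r_0-r_*)\|_s\le\ep^K
\]
one can assign a control $\mu$, vanishing near $0$ and $L$, and a solution $r\in C([0,L];H^s)$ of \eqref{cs} with $r(0)=r_0$. For $0\le\tau\le L$ they satisfy:
\begin{enumerate}[(i)]
\item $\osc r\le1/10$ and $|\log c(\tau)-\log c(0)|\le\ep^{1/2}$;
\item $\|\Pi r(L)\|_s\le\ep^N$;
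\item $h(L)\le\ep^Ah(0)$ and $h(\tau)\ge\ep h(L)$;
\item $|(\ep^2\partial_\tau)^j\mu|+|(\ep^2\partial_\tau)^j(h_\tau/h)|\le1$ for $0\le j\le s-2$.
\end{enumerate}
The control depends only on $\Pi r_0$. The map $r_0\mapsto r(L)$ is continuous in $L^2$ and preserves $H^{s'}$ regularity for every $s'\ge s$. If $r_0$ is smooth, then so are $r$ and $\mu$.
\end{proposition}

\subsection{Standing waves and their linearization}
We change variables by
\[
\tau=\frac{1-\ep}2\,\theta,\qquad \xi=\zeta+\frac\theta2,\qquad \mu\,d\tau=\ep m\,d\theta,\qquad \rho(\theta,\xi)=\Pi r(\tau,\zeta).
\]
The reflection in $\zeta$ becomes $J_\theta\rho(\xi)=\rho(\theta-\xi)$, and \eqref{cs} becomes
\begin{equation}\label{rot}
\rho_\theta=\ep\big(-\tfrac12\rho_\xi+m\,W_\theta(\rho)\big),\qquad W_\theta(\rho)=\Pi\big(f(D)-v\rho_\xi\big),
\end{equation}
where now $D=\rho-J_\theta\rho$ and $v=v[\rho]=-k\,\partial^{-1}y(D)$. The mean of $r$ is recovered by integration. We write $Q_\theta(\rho)$ for $Q$ in these variables. Both $W_\theta$ and $Q_\theta$ are $2\pi$-periodic in $\theta$, and $\av{\cdot}$ denotes the mean in $\theta$. Under the reflection in $\xi$ we have
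\begin{equation}\label{sym}
W_{-\theta}(\check\rho)(\xi)=W_\theta(\rho)(-\xi),\qquad Q_{-\theta}(\check\rho)=Q_\theta(\rho).
\end{equation}
Put $W^a_\theta(\psi)=a^{-1}W_\theta(a\psi)$. This is analytic in $a$, with $W_\theta^0(\psi)=\frac12(\psi-J_\theta\psi)$. In particular,
\begin{equation}\label{lin}
\av{mW^0_\theta(\cos)}=-\tfrac14m(\xi)\quad\mbox{for }m\in E,\qquad \av{\cos2\theta\ W^0_\theta(\cos)}=0 .
\end{equation}

We first find stationary solutions of the averaged equation.

\begin{lemma}\label{base}
There are $\delta>0$ and functions $\psi_0(a)\in\cos+H^2_\perp$ and $m_0(a)\in E$, smooth in all variables for $0\le a\le\delta$, which solve
\[
G(a,\psi,m):=-\tfrac12\psi_\xi+\av{mW_\theta^a(\psi)}=0 .
\]
The function $\psi_0(a)$ is even, $m_0(a)$ is odd, $\psi_0(0)=\cos$ and $m_0(0)=2\sin$. The derivative $\mathcal D_a$ of $G$ with respect to $(\psi,m)$ at this solution is an isomorphism from $H_\perp^{j+1}\times E$ onto $H_0^j$ for every $j\ge1$.
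\end{lemma}

\begin{proof}
By \eqref{lin}, $G(0,\cos+q,m)=\frac12\sin-\frac12q_\xi-\frac14m$ for $q\in H_\perp^2$ and $m\in E$. So the implicit function theorem applies with $j=1$. By \eqref{sym}, $(\check\psi,-\check m)$ is a solution whenever $(\psi,m)$ is, and the parities follow from uniqueness.

In the equation $G=0$ and in its linearization, the coefficient of the derivative is $-b_a$, where $b_a=\frac12+\av{m_0v}\ge\frac14$ for small $\delta$. The other terms lose no derivatives. By induction on $j$, the function $\psi_0(a)$ is smooth and $\mathcal D_a$ is an isomorphism for every $j$, with the same $\delta$. The implicit function theorem in $H^{j+1}_\perp\times E$ then gives the smoothness in $a$.
\end{proof}

For functions $\psi(\theta,\xi)$ and $m(\theta)$ that are smooth and periodic, we define
\begin{gather*}
\mathcal A[a,\psi,m]\,w=-\tfrac12w_\xi+mW_\theta'(a\psi)w+(m\star w)(\theta)\,W^a_\theta(\psi),\\
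(m\star w)(\theta)=-2\,\overline{m(\theta+\cdot)\,w}.
\end{gather*}
This is the linearization of \eqref{rot} when the feedback $a^{-1}m\star w$ is added to the control. For $m\in E$ we have $\av{mW^0_\theta(w)}=\frac14(m\star w)(\xi)$. So by \eqref{lin} the feedback cancels the resonant term:
\begin{equation}\label{cancel}
\av{\mathcal A[0,\cos,m]}=-\tfrac12\partial\qquad\mbox{for all }m\in E .
\end{equation}
From the formula
\[
W'_\theta(\rho)w=\Pi\Big(f'(D)(w-J_\theta w)-vw_\xi+k\rho_\xi\,\partial^{-1}\big(y'(D)(w-J_\theta w)\big)\Big)
\]
we see that
\begin{equation}\label{struct}
\mathcal A=-b\,\partial+g-gJ_\theta+\mathcal K,\qquad b=\tfrac12+mv,\quad g=mf'(D),
\end{equation}
where $\mathcal K$ is bounded from $H^j$ to $H^{j+1}$ for every integer $j$.

Let $\mathcal L_a=\av{\mathcal A[a,\psi_0(a),m_0(a)]}$. For $i=1,2$, let $\mathscr K^i$ be the Banach space of operators that are bounded from $H^{-j}$ to $H^{i-j}$ for $j=0,\dots,i$.

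\begin{lemma}\label{form}
Let $\delta$ be small. For $j\ge0$ and $0\le a\le\delta$ there are symmetric operators $\mathcal S_j(a)$ on $L^2$, positive definite uniformly in $a$, such that for smooth $w$
\begin{gather*}
(\mathcal S_0\mathcal L_aw,w)=0,\\
|(\mathcal S_j\partial^j\mathcal L_aw,\partial^jw)|\le C_j\|w\|_{j-1}\|w\|_j\qquad(j\ge1).
\end{gather*}
Each $\mathcal S_j$ is the sum of the multiplication by a smooth function of $(a,\xi)$ and an operator which is bounded in $\mathscr K^2$ and Lipschitz in $a$ with values in $\mathscr K^1$.
\end{lemma}

\begin{proof}
Averaging turns the terms that contain $J_\theta$ into operators with smooth kernels. Hence
\[
\mathcal L_a=-b_a\partial+g_a+\mathcal K_a,\qquad g_a=\av{m_0f'(D)},
\]
where the kernel of $\mathcal K_a$ is smooth in $(a,\xi,\xi')$ for $0\le\xi-\xi'\le2\pi$. It may jump across the diagonal, because of $\partial^{-1}$. By integration by parts, an operator with such a kernel gains one derivative in every $H^j$, and it gains two if there is no jump. We have $b_0=\frac12$ and $g_0=0$, and so $\mathcal K_0=0$ by \eqref{cancel}. Since $m_0$ is odd, $(m_0\star\check w)(\theta)=-(m_0\star w)(-\theta)$. Together with \eqref{sym}, this shows that $\mathcal L_a$ anticommutes with the reflection $w\mapsto\check w$. Likewise $b_a$ is even and $g_a$ is odd.

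Put $p=\exp(-\int_0^\xi g_a/b_a)$, which is even and periodic. For $j\ge1$ we take $\mathcal S_j=b_a^{2j-1}p^2$. The operator $-b_a\partial+g_a-j(\partial b_a)$ is skew-symmetric for this weight, and this gives the required estimate.

For $j=0$, let $\nu=1/\overline{b_a^{-1}}$ and let $\phi$ be the odd diffeomorphism of $\T$ with $\nu\phi'=b_a\circ\phi$ and $\phi(0)=0$. The map $Uw=(pw)\circ\phi$ commutes with the reflection, and
\[
U\mathcal L_aU^{-1}=-\nu\partial+\mathcal H,\qquad\mathcal H=U\mathcal K_aU^{-1}.
\]
The kernel of $\mathcal H$ is of the type described above and vanishes at $a=0$. Transposition reverses the sign of the jump, so $\mathcal H+\mathcal H^*\in\mathscr K^2$. Define
\[
\mathcal Z(\mathcal Y)=\mathcal H+\mathcal H^*+\mathcal Y\mathcal H+\mathcal H^*\mathcal Y,\qquad
\Gamma\mathcal Z=\frac1{2\pi}\int_0^{2\pi}(\pi-t)\,e^{t\partial}\mathcal Ze^{-t\partial}\,dt .
\]
The map $\Gamma$ is bounded on $\mathscr K^2$. In the Fourier basis it multiplies the entry $\mathcal Z_{ln}$ by $i/(l-n)$ for $l\neq n$. Hence $[\partial,\Gamma\mathcal Z]=-\mathcal Z$ if the diagonal of $\mathcal Z$ vanishes.

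For small $\delta$, the map $\mathcal Y\mapsto\nu^{-1}\Gamma\mathcal Z(\mathcal Y)$ is a contraction of the closed subspace of $\mathscr K^2$ formed by the real symmetric operators that commute with the reflection. Its fixed point $\mathcal Y$ is smooth in $a$ and is $O(a)$. The operator $\mathcal Z=\mathcal Z(\mathcal Y)$ is real and symmetric, so $\mathcal Z_{-n,-n}=\mathcal Z_{nn}$. It also anticommutes with the reflection, so $\mathcal Z_{-n,-n}=-\mathcal Z_{nn}$. Its diagonal therefore vanishes, and $\nu[\partial,\mathcal Y]+\mathcal Z(\mathcal Y)=0$. This says that
\[
\mathcal S_0\mathcal L_a+\mathcal L_a^*\mathcal S_0=0\qquad\mbox{for }\ \mathcal S_0=U^*(1+\mathcal Y)U .
\]
Finally, $U^*U$ is the multiplication by $\nu p^2/b_a$, and $\partial_aU$ loses only one derivative. This gives the stated structure of $\mathcal S_0$.
\end{proof}

\subsection{Construction of an approximate solution}
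We let the amplitude $a$ depend on the slow time $\sigma=\ep^2\theta$. Fix a smooth convex function $\varphi$ with $\varphi(\sigma)=0$ for $\sigma\le-1$ and $\varphi(\sigma)=\sigma$ for $\sigma\ge1$. Put
\[
\sigma_1=(A+3N+1)|\log\ep|,\quad \sigma_2=\sigma_1+(A+1)|\log\ep|,\quad \sigma_3=\sigma_2+N|\log\ep|,
\]
and, with $M\ge2$ to be chosen,
\[
a(\sigma)=\delta\exp\big(-M\varphi(\sigma_1-\sigma)-M\varphi(\sigma-\sigma_2)\big),\qquad \alpha=a'/a .
\]
The function $\alpha$ and its derivatives are bounded independently of $\ep$. We have $a(0)=\delta\ep^{K-3}$ and $a(\sigma_3)=\delta\ep^{MN}=a(0)e^{M\sigma_3/2}$. Since $\log a$ is concave,
\begin{equation}\label{conc}
a(0)e^{M\sigma/2}\le\min\{a(\sigma),\ \ep^{2N}\}\qquad\mbox{for }0\le\sigma\le\sigma_3 .
\end{equation}
The stage ends at $\sigma=\sigma_3$. Thus $L=(1-\ep)\sigma_3/(2\ep^2)\in[\ep^{-1},\ep^{-3}]$.

With a constant $B$ to be chosen, we look for a formal solution of \eqref{rot} of the form
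\begin{equation}\label{ser}
\rho=a\psi,\qquad\psi=\sum_{j\ge0}\ep^j\psi_j(\theta,\sigma,\xi),\qquad m=\sum_{j\ge0}\ep^jm_j(\theta,\sigma)+\ep B\cos2\theta .
\end{equation}
Here $\psi_0$ and $m_0$ are given by Lemma \ref{base}. For $j\ge1$ we require that $\psi_j$ be periodic in $\theta$, with $\av{\psi_j}\in H^2_\perp$ and $m_j(\cdot,\sigma)\in E$. Means in $\theta$ are taken at fixed $\sigma$. The equation to be solved is
\[
\psi_\theta=\ep\big(-\tfrac12\psi_\xi+mW^a_\theta(\psi)\big)-\ep^2(\psi_\sigma+\alpha\psi).
\]
At order $\ep$ the right-hand side has mean zero in $\theta$ by Lemma \ref{base}, and this determines $\psi_1-\av{\psi_1}$. At order $\ep^{j+1}$ with $j\ge1$, the right-hand side has mean zero exactly when $\mathcal D_a(\av{\psi_j},m_j)$ equals a function already determined. This function has mean zero in $\xi$, so Lemma \ref{base} gives $\av{\psi_j}$ and $m_j$. Integration in $\theta$ then gives $\psi_{j+1}-\av{\psi_{j+1}}$.

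By induction, each $\psi_j$ and $m_j$ is a polynomial in $\alpha$ and its derivatives, with coefficients smooth in $(a,\theta,\xi)$. For $j=1$ the condition is
\[
\mathcal D_a(\av{\psi_1},m_1)=F(a)-B\av{\cos2\theta\ W_\theta^a(\psi_0)}+\alpha\,\partial_a(a\psi_0),
\]
where $F$ does not depend on $B$ or $\alpha$. By \eqref{lin},
\begin{equation}\label{first}
\begin{gathered}
(\psi_1,m_1)=V_0(a)+BV_1(a)+\alpha V_2(a),\\
V_1(0)=0,\qquad V_2(0)=(0,-4\cos),
\end{gathered}
\end{equation}
with smooth $V_0,V_1,V_2$. Truncating \eqref{ser} at a sufficiently high order, we obtain $\rho^\ap=a\psi^\ap$ and $m^\ap$. They satisfy \eqref{rot} with an additional term $\mathcal F$ on the right-hand side, where
\begin{equation}\label{res}
\|\mathcal F\|_s\le C\ep^{K+4}.
\end{equation}

We now choose $\delta$ and $B$. By \eqref{sym}, $Q_\theta(a\psi_0)$ is even in $\theta$, so $\av{m_0Q_\theta(a\psi_0)}=0$. Hence \eqref{Q} and \eqref{first} give
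\begin{equation}\label{drift}
\av{m^\ap Q_\theta(\rho^\ap)}=\ep\big(\kappa_0(a)+B\kappa_1(a)+\alpha\kappa_2(a)\big)+O(\ep^2),\qquad\kappa_i(a)=O(a^4).
\end{equation}
Since $V_1(0)=0$, we have $\kappa_1(a)=\av{\cos2\theta\ Q_\theta(a\cos)}+O(a^5)$. For $\rho=a\cos\xi$ we find $D=-2a\sin(\theta/2)\sin(\xi-\theta/2)$ and $\overline{D^4}=6a^4\sin^4(\theta/2)$. As $\av{\cos2\theta\,\sin^4(\theta/2)}=1/16$,
\[
\kappa_1(a)=\frac{k^2(1-k)}{128}\,a^4+O(a^5).
\]
This is the only place where $\lambda\ne1,2$ is used. We fix $\delta<1$ so small that Lemmas \ref{base} and \ref{form} hold, that $\osc(a\psi_0)\le1/20$ for $a\le\delta$, and that $\kappa_1(\delta)\ne0$. Then we fix $B$ by
\begin{equation}\label{B}
\kappa_0(\delta)+B\kappa_1(\delta)=-1 .
\end{equation}
Both $\delta$ and $B$ depend only on $\lambda$.

\subsection{Estimates via the bootstrap argument}
In this subsection $C_*$ and $C_0$ depend only on $s$ and $\lambda$. The constants $C$, and those implied by $O(\cdot)$, may also depend on $M,A,N$. We take $\ep$ small in terms of all of them.

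Choose a cutoff $\chi_\ep\in C_0^\infty(0,\sigma_3/\ep^2)$ with $|(\ep^2\partial_\theta)^j\chi_\ep|\le C_j$, equal to $1$ outside the two end intervals of length $\ep^2$. We solve \eqref{rot} with $\rho(0)=\Pi r_0$ and
\begin{equation}\label{fb}
m=\chi_\ep\,(m^\ap+m^\fb),\qquad m^\fb=a^{-1}\,m^\ap\star w,\qquad w=\rho-\rho^\ap,
\end{equation}
where $\star$ is taken at fixed $\sigma$. This is a transport equation for $\rho$. Its velocity is one derivative smoother than $\rho$, and its other terms lose no derivatives. The usual iteration and energy estimates give a unique local solution in $H^s$, which continues as long as its $H^s$ norm is bounded. They also give the persistence of higher regularity, and Lipschitz dependence in $L^2$ for solutions bounded in $H^s$. So it suffices to prove a priori estimates, and by approximation we may assume that $r_0$ is smooth.

We define
\[
r_*(\zeta)=\Big(1-\chi\Big(\frac{\zeta}{2\ep^2}\Big)\Big)\big(\rho^\ap(0,\zeta)-\rho^\ap(0,0)\big),\qquad|\zeta|\le\pi,
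\]
and use the norm $\tn{w}^2=\sum_{j=0}^s\ep^{4j}\|\partial^jw\|_0^2$. The part removed by the cutoff is supported in an interval of length $O(\ep^2)$. It is $O(\ep^2a(0))$, together with its derivatives $(\ep^2\partial)^j$. Since $\ep^K=\delta^{-1}\ep^3a(0)$, we get
\begin{equation}\label{init}
\tn{w(0)}\le C\ep^3a(0).
\end{equation}
The bootstrap assumption is
\begin{equation}\label{boot}
\tn{w}\le\ep^2a(0)e^{M\sigma/2}.
\end{equation}
By \eqref{conc} and $N\ge2s$, it implies
\begin{equation}\label{small}
|m^\fb|\le C\ep^2,\qquad\|w\|_s\le\ep^{N+2}.
\end{equation}

\smallskip
\emph{Step 1. The equation for $w$.} Let $\mathcal A=\mathcal A[a,\psi^\ap,m^\ap]$. Where $\chi_\ep=1$,
\begin{equation}\label{weq}
w_\theta=\ep\big(\mathcal Aw-\tilde b\,w_\xi+\mathcal R\big)-\mathcal F,\qquad\tilde b=mv[\rho]-m^\ap v[\rho^\ap].
\end{equation}
Here $\mathcal R$ collects the other terms that are at least quadratic in $(w,m^\fb)$, and they lose no derivatives. By \eqref{small},
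\begin{equation}\label{nl}
\|\tilde b\|_{s+1}\le C\ep^2,\qquad\|\mathcal R\|_j\le C\ep^2\|w\|_j\quad(0\le j\le s).
\end{equation}
By \eqref{first} we can expand
\[
\av{\mathcal A}=\mathcal L_a+\ep\big(\mathcal L_a^{(1)}+\alpha\mathcal L_a^{(2)}\big)+O(\ep^2).
\]
Each term is a first-order differential operator with smooth coefficients plus an operator that gains one derivative. The operators $\mathcal L^{(1)}_a$ and $\mathcal L^{(2)}_a$ are smooth in $a$ and independent of $M,A,N$. By \eqref{cancel} and the value of $V_2(0)$, we have $\mathcal L_0^{(2)}=0$, so that $\alpha\mathcal L^{(2)}_a$ has size $C_*|a'|$. Lemma \ref{form} now gives, for $0\le j\le s$,
\begin{equation}\label{avest}
|(\mathcal S_j\partial^j\av{\mathcal A}w,\partial^jw)|\le C_*\ep(1+|a'|)\|w\|_j^2+C\|w\|_{j-1}\|w\|_j .
\end{equation}
Here and below, terms containing $\|w\|_{j-1}$ are absent when $j=0$.

\smallskip
\emph{Step 2. Removal of the oscillating terms.} Put $\mathcal A_0=\mathcal A$ and, in the notation of \eqref{struct},
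\[
\mathcal A_j=-b\,\partial+g-jb_\xi-(-1)^jgJ_\theta\qquad(j\ge1).
\]
Then $\|\partial^j\mathcal Aw-\mathcal A_j\partial^jw\|_0\le C\|w\|_{j-1}$. By the structure of $\mathcal S_j$,
\[
\mathcal M_j:=\mathcal S_j\mathcal A_j+\mathcal A_j^*\mathcal S_j=g_1+g_2J_\theta+\mathcal K_1,
\]
where $g_1,g_2$ are smooth functions and $\mathcal K_1\in\mathscr K^1$. At fixed $\sigma$ we define the symmetric operator
\[
\mathcal N_j=\int_0^\theta(\mathcal M_j-\av{\mathcal M_j})\,d\theta',
\]
which is periodic in $\theta$. Since $J_\theta\partial=-\partial J_\theta=\frac{d}{d\theta}J_\theta$, an integration by parts shows that $\int_0^\theta g_2J_{\theta'}\,d\theta'$ belongs to $\mathscr K^1$. Hence $\mathcal N_j$, like $\mathcal S_j$, is a smooth multiplication plus an element of $\mathscr K^1$. Any operator $\mathcal N$ of this form satisfies
\begin{equation}\label{noloss}
|(\mathcal N(b_1w_\xi),w)|\le C_{\mathcal N}\|b_1\|_{C^1}\|w\|_0^2\qquad\mbox{for }b_1\in C^1(\T).
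\end{equation}
Up to $O(\ep)$, the operators $\mathcal A_j$ and $\mathcal N_j$ are determined by $(a,\psi_0,m_0)$. Therefore
\begin{equation}\label{corr}
|(\mathcal N_j\mathcal A_jw,w)|\le C_*\|w\|_0^2 .
\end{equation}
Moreover, $\|\partial_\sigma\mathcal S_j\|\le C_*|a'|$ and $\|\partial_\sigma\mathcal N_j\|\le C$ as operators on $L^2$.

\smallskip
\emph{Step 3. The energy estimate.} Put $\mathcal E_j=((\mathcal S_j-\ep\mathcal N_j)\partial^jw,\partial^jw)$. When we differentiate $\mathcal E_j$ along \eqref{weq}, the term $\ep\mathcal M_j$ combines with $-\ep\partial_\theta\mathcal N_j$ to give $\ep\av{\mathcal M_j}$. This is estimated by \eqref{avest}. The other terms are estimated by \eqref{res}, \eqref{nl}, \eqref{noloss} and \eqref{corr}. We obtain
\[
\frac{d\mathcal E_j}{d\theta}\le\big(C_*\ep^2(1+|a'|)+C\ep^3\big)\|w\|_j^2+C\ep\|w\|_{j-1}\|w\|_j+C\ep^{K+4}\|w\|_j .
\]
The sum $\mathcal E=\sum_{j=0}^s\ep^{4j}\mathcal E_j$ is equivalent to $\tn w^2$, with constants $C_*$. Since $\ep^{4j+1}\|w\|_{j-1}\|w\|_j\le\ep^3\tn w^2$, there is $C_0\ge1$ such that
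\[
\frac d{d\theta}\mathcal E^{1/2}\le C_0\ep^2(1+|a'|)\,\mathcal E^{1/2}+C\ep^{K+4}\qquad\mbox{where }\chi_\ep=1 .
\]
As $C_0$ does not depend on $M,A,N$, we may set $M=2C_0$.

On the two end intervals of length $\ep^2$, the ordinary energy estimate gives $\frac d{d\theta}\tn w\le C\ep(\tn w+a)$. There $a$ is comparable to $a(0)e^{M\sigma/2}$. Using \eqref{init}, the bound $\int|a'|\,d\sigma\le2\delta$ and the Gronwall inequality, we conclude that
\[
\tn w\le C\ep^3a(0)e^{M\sigma/2}.
\]
This improves \eqref{boot}. So the solution exists for $0\le\sigma\le\sigma_3$, and \eqref{boot} and \eqref{small} hold there.

\smallskip
\emph{Step 4. Proof of (i)--(iv).} The bound for $\osc r$ and assertion (ii) follow from \eqref{small}, the choice of $\delta$ and $a(\sigma_3)\le\ep^{2N}$.

Let $F(\theta,\sigma)$ be periodic in $\theta$ with $\av F=0$, and let $F$ and $F_\sigma$ be bounded. An integration by parts gives $\int_0^\theta F(\theta',\ep^2\theta')\,d\theta'=O(\sigma_3)$. We apply this to
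\[
\frac d{d\theta}\log c=\ep m,\qquad\frac{dI}{d\theta}=\ep mQ_\theta(\rho).
\]
By \eqref{small}, replacing $(\rho,m)$ with $(\rho^\ap,m^\ap)$ changes the integrals of the right-hand sides by $O(\ep\sigma_3)$. Since $\av{m^\ap}=0$, the function $\log c$ varies by $O(\ep|\log\ep|)$, which completes (i). From \eqref{drift} we get
\[
I(\theta)-I(0)=\int_0^\sigma\big(\kappa_0(a)+B\kappa_1(a)+\alpha\kappa_2(a)\big)\,d\sigma'+O(\ep|\log\ep|).
\]
By \eqref{B} the integrand equals $-1$ on $[\sigma_1+1,\sigma_2-1]$. Elsewhere it is $O(a^4)$, and $a$ decays exponentially. Since $I-\log(ch)$ is bounded,
\[
\log h(\tau)-\log h(0)=-\big|[0,\sigma]\cap[\sigma_1,\sigma_2]\big|+O(1).
\]
As $\sigma_2-\sigma_1=(A+1)|\log\ep|$, this gives (iii).

For (iv), we claim that $|(\ep^2\partial_\theta)^i(\ep^2\partial_\xi)^j\rho|\le Ca$ for $i+j\le s-1$. For $i=0$ this follows from $\tn w\le\ep^2a$ and the Sobolev inequality $\|(\ep^2\partial)^jw\|_{L^\infty}\le C\ep^{-1}\tn w$. If the claim holds up to order $i$ in $\theta$, then \eqref{fb} gives $|(\ep^2\partial_\theta)^{i'}m|\le C$ for $i'\le i$. Differentiating \eqref{rot} then gives the claim for $i+1$. Now (iv) follows from $\mu=2\ep m/(1-\ep)$ and $h_\tau/h=-\mu(1+k\overline{y(D)})$. Proposition \ref{stage} is proved.

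\subsection{Formation of the singularity}
\emph{Step 1. Parameters.} For each $s\ge4$ choose $N(s)\ge5s+9M(s)+1$, nondecreasing in $s$. Then put
\[
\beta(s)=M(s)(3N(s)+1)+4,\qquad A(s)=9\beta(s).
\]
The exponent $K(s)$ of Proposition \ref{stage} then satisfies
\begin{equation}\label{par}
\beta(s)\big(N(s)-5s\big)\ge K(s)+1 .
\end{equation}
Let $\ep_0(s)$ be so small that the proposition holds with these parameters for $\ep\le\ep_0(s)$, and that $\ep_0(s)C_s\le1$ for the constant $C_s$ in Step 2.

Take $s_1=j_0+4$ and a small $\ep_1\le\ep_0(s_1)$. We define inductively
\[
\ep_{n+1}=\ep_n^{\beta(s_n)},\qquad Z_n=\ep_{n+1}^{-5},
\]
and put $s_{n+1}=s_n+1$ if $\ep_{n+1}\le\ep_0(s_n+1)$, and $s_{n+1}=s_n$ otherwise. Then $\ep_n\le\ep_0(s_n)$ for all $n$, and $s_n\to\infty$. Stage $n$ is given by Proposition \ref{stage} for $s_n$ and $\ep_n$, and its quantities carry the index $n$. In time, stage $n+1$ will precede stage $n$.

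\smallskip
\emph{Step 2. Compatible data.} The set
\[
\mathcal X_n=\{\rho\in H_0^{s_n}\ |\ \|\rho-\Pi r_{*,n}\|_{s_n}\le\ep_n^{K_n}\}
\]
is compact in $L^2$. Given an element of $\mathcal X_{n+1}$, run stage $n+1$ and let $g=\Pi r_{n+1}(L_{n+1})$. Then form
\begin{equation}\label{ins}
\Pi\Big(r_{*,n}(\zeta)+\chi(\zeta/\ep_n^2)\,g(Z_n\zeta)\Big),\qquad|\zeta|\le\pi .
\end{equation}
Since $Z_n\ge\ep_n^{-2}$, property (ii) and \eqref{par} give
\[
\|\chi(\cdot/\ep_n^2)\,g(Z_n\cdot)\|_{s_n}\le C_{s_n}Z_n^{s_n}\ep_{n+1}^{N_{n+1}}\le C_{s_n}\ep_n^{K_n+1}\le\ep_n^{K_n}.
\]
Thus \eqref{ins} defines a continuous map $\mathcal X_{n+1}\to\mathcal X_n$.

An inverse limit of nonempty compact metric spaces is nonempty. Hence there is a sequence $\rho_n\in\mathcal X_n$ in which each term is the image of the next. For every $n'>n$, the function $\rho_n$ is the image of $\rho_{n'}\in H^{s_{n'}}$ under maps that preserve this regularity. So every $\rho_n$ is smooth.

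Let $(r_n,\mu_n)$ be the corresponding solutions. Since $r_{*,n}=0$ for $|\zeta|\le\ep_n^2$, we can add constants to $r_2,r_3,\dots$ successively so that
\begin{equation}\label{match1}
r_n(0,\zeta)=r_{n+1}(L_{n+1},Z_n\zeta)\qquad\mbox{for }|\zeta|\le\ep_n^2/2 .
\end{equation}
We solve \eqref{chz} with $(c_1,h_1,z_1)(L_1)=(1,\ep_1^{-4},0)$ and
\begin{equation}\label{match2}
(c_{n+1},h_{n+1},z_{n+1})(L_{n+1})=\big(c_n(0),\ h_n(0)/Z_n,\ z_n(0)\big).
\end{equation}

\smallskip
\emph{Step 3. The wave speed.} Since $\ep_n^{A_n}=\ep_{n+1}^9$, property (iii) gives $h_{n+1}(L_{n+1})\ge\ep_{n+1}^{-4}h_n(L_n)$. Hence $h_n(L_n)\ge\ep_n^{-4}$ and
\begin{equation}\label{hlow}
h_n(\tau)\ge\ep_n^{-3}\qquad\mbox{for }0\le\tau\le L_n .
\end{equation}
In particular the adjacent intervals $[z_n(0),z_n(L_n)]$ cover $(-\infty,0]$. We define $c(z_n(\tau))=c_n(\tau)$, and $c=1$ on $[0,\infty)$. This function is smooth, because $\mu_n$ vanishes near both ends of its interval.

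By (i), $|\log c|\le2\sum_n\ep_n^{1/2}$. On the $n$-th interval we have
\[
(\log c)'=\frac{\mu_n}{h_n},\qquad\frac d{dz}=\frac1{\ep_n^2h_n}\,\ep_n^2\partial_\tau .
\]
So (iv) and \eqref{hlow} give $|(\log c)^{(j)}|\le C_j\ep_n^j$ there for $1\le j\le s_n-1$, with $C_j$ depending only on $j$. Since $s_n\to\infty$, all derivatives of $c$ are bounded. If $\ep_1$ is small enough, then $c$ is admissible and $\|c-1\|_{C^{j_0}}\le\min\{\eta,1/10\}$.

\smallskip
\emph{Step 4. The solution.} By Lemma \ref{real}, stage $n$ gives a solution $u^n$ of the equation in \eqref{req}, with this speed, in a strip $\Sigma_n$. Let $\ell_n$ be the constant of Lemma \ref{key}. By (i) and \eqref{geom}, the level curves of $u^n$ are graphs with $|dt/dx|\le1/4$, and
\begin{equation}\label{size}
x_\zeta\ge\frac{\ell_n}2,\qquad\frac{\ell_n}2\le t_\tau(\tau,0)\le2\ell_n,\qquad u^n_t\ge\frac{h_n}{2\ell_n}.
\end{equation}
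Hence $\Sigma_n$ meets the line $x=0$ in an interval whose length $T_n$ satisfies $\ell_n/(2\ep_n)\le T_n\le2\ell_n\ep_n^{-3}$. By \eqref{match1} and \eqref{match2} we have $\ell_{n+1}\le2\ell_n/Z_n$, that is, $\ell_{n+1}\ep_{n+1}^{-3}\le2\ell_n\ep_{n+1}^2$. Therefore $t_n=\sum_{n'\ge n}T_{n'}$ is finite, and
\[
t_{n+1}\le8\ell_n\ep_{n+1}^2 .
\]
We translate $\Sigma_n$ in time so that it meets $x=0$ in $[t_{n+1},t_n]$.

By \eqref{geom}, \eqref{match1} and \eqref{match2}, the lower boundary of $\Sigma_n$ and the upper boundary of $\Sigma_{n+1}$ coincide for $|x|\le\ell_n\ep_n^2/4$. On this spacelike arc, $u^n$ and $u^{n+1}$ have the same values of $u$, $R$ and $S$. Near the arc both solve the linear wave equation with the same constant speed. So they join smoothly across it.

Consider the cone $\mathcal C=\{t>0,\ |x|\le2t\}$. A graph through $(t_n,0)$ with $|dt/dx|\le1/4$ meets $\mathcal C$ only where $\frac23t_n\le t\le2t_n$, and hence $|x|\le4t_n$. For small $\ep_1$ we have $4t_{n+1}<\ell_n\ep_n^2/4$. So the two boundaries above meet $\mathcal C$ only in the interior of their common arc. It follows that the $u^n$ define one smooth solution $\tilde u$ on $\mathcal C\cap\{t\le T\}$, where $T=t_1/2$.

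Since $z_n(L_n)\to-\infty$, we have $\tilde u\to-\infty$ as $t\to0$, uniformly in $\mathcal C$. At the time $t=t_{n+1}+T_n/2$ the segment $|x|\le\ell_n$ lies in $\mathcal C\cap\Sigma_n$. By \eqref{hlow} and \eqref{size},
\[
\int_{|x|\le\ell_n}\tilde u_t(t,x)\,dx\ge\ep_n^{-3}.
\]
Finally put $u(t,x)=-\tilde u(T-t,x)$. This function solves the equation in \eqref{req} on $\Delta_T$ with the speed $c(-\,\cdot\,)$, and it satisfies \eqref{amp} and \eqref{mass}. Its data on $[-2T,2T]$ are smooth, and we extend them to functions in $C_0^\infty(\R)$. The proof of Theorem \ref{main} is complete. \qed

\section{The exceptional cases and the conjecture of Chen and Shen}

\subsection{Proof of Theorem \ref{main2}}
The arguments are classical; see \cite{lax,GHZ}. Fix $(t,x)\in\Delta_T$, and let $x_\pm(t')$ be the characteristics through this point, with $dx_\pm/dt'=\pm c(u)$. They stay in $\Delta_T$ for $0\le t'\le t$.

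If $\lambda=1$, then $(R^2+S^2)_t=(c(R^2-S^2))_x$. Integration over the characteristic triangle gives
\[
2\int_0^t(cR^2)(t',x_+(t'))\,dt'\le\int_{-2T}^{2T}(R^2+S^2)(0,x')\,dx' .
\]
Since $R$ is the derivative of $u$ along $x_+$, the Schwarz inequality bounds $u(t,x)$.

If $\lambda=2$, there is a function $V$ on $\Delta_T$ with $V_x=u_t$ and $V_t=c^2u_x$. The functions $V\pm\int_0^uc(z)\,dz$ are constant along $x_\mp$. Hence $\int_0^uc(z)\,dz$ is bounded, and so is $u$. \qed

\subsection{Proof of Corollary \ref{cor}}
The first assertion follows from \eqref{amp}. The coordinates $X$ and $Y$ are bounded on $\Delta_T$, because they are constant along characteristics that start in $[-2T,2T]$. Since $2/\lambda>1$, \eqref{pq} gives on each time slice of $\Delta_T$
\[
2\int|u_t|\,dx\le\int(\mathsf pX_x-\mathsf qY_x)\,dx\le C\sup_{\Delta_T}(\mathsf p+\mathsf q).
\]
By \eqref{mass}, the supremum is infinite. \qed

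\section{Concluding remarks}

\subsection{The multi-dimensional case}
Regarded as a function of $(t,x_1)$, our solution satisfies
\[
u_{tt}=c(u)^2\Delta u+\lambda c(u)c'(u)|\nabla u|^2
\]
in the cone $\{0\le t<T,\ |x|\le2(T-t)\}\subset\R^{1+d}$. The data can be cut off outside the base of this cone. Hence, for $\lambda\neq1,2$, the blow-up \eqref{amp} occurs for data in $C_0^\infty(\R^d)$ in every dimension $d$.

\subsection{Scope of the result}
The solution is constructed only in $\Delta_T$, which contains the causal past of the singular point. We do not claim that it stays smooth outside $\Delta_T$ up to time $T$. Corollary \ref{cor} excludes every theory of global continuous solutions that agrees with classical solutions in their domains of determinacy. It does not concern distributional solutions that depart from the classical one inside $\Delta_T$.

The speed is constructed together with the solution, and it oscillates infinitely often as $u\to\infty$. The proof does not decide whether the amplitude can blow up for a prescribed speed, such as the speed $c(u)=\sqrt{1+\cos^2u}$ used in the computations of \cite{CS}.

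\end{document}
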